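\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}
\title{Critical exponents for Riesz transforms of Schr\"odinger operators on a manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a doubling Riemannian manifold with a Gaussian upper bound for the heat kernel, and let $V$ be any $A_\infty$ weight. We compute the critical exponents for the $L^p$ boundedness, uniformly in $\lambda>0$, of the Riesz transforms and of the maximal inequality for $-\Delta+\lambda V$. Neither a Poincar\'e inequality nor polynomial volume growth is needed, and the result is new on $\R^n$. We show that doubling alone is not enough. However, if the reverse H\"older condition is stated with the heat semigroup, we obtain dimension-free estimates on every complete manifold.
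\end{abstract}

\tableofcontents

\section{Introduction}
The purpose of this paper is to find the range of $p$ in which the Riesz transforms of $H=-\Delta+V$ are bounded on $L^p(M)$. Throughout, $M$ is a complete, connected, non-compact Riemannian manifold, and $V\ge0$ is locally integrable and not a.e.\ zero. We study the inequalities
\begin{align}
\|\Delta u\|_p+\|Vu\|_p&\le C\|Hu\|_p,\tag{$M_p$}\\
\|V^{1/2}u\|_p&\le C\|H^{1/2}u\|_p,\tag{$V_p$}\\
\|\,|\nabla u|\,\|_p&\le C\|H^{1/2}u\|_p,\tag{$G_p$}\\
\|(-\Delta)^{1/2}u\|_p&\le C\|H^{1/2}u\|_p\tag{$S_p$}
\end{align}
for $1<p<\infty$, on the domains given in Section 3. We say that one of them holds \emph{uniformly} if it holds for all the potentials $\lambda V$, $\lambda>0$, with the same constant.

On $\R^n$, Shen \cite{Sh95} treated the reverse H\"older classes $RH_q$ with $q\ge n/2$, and later certain measures \cite{Sh99}. For every $q>1$, Auscher and Ben Ali \cite{AB} obtained $(M_p)$ for $p<q+\epsilon$, $(V_p)$ for $p<2(q+\epsilon)$, and $(G_p)$ for $p<\max(2q,q^*)+\epsilon$, where $q^*$ is the Sobolev exponent.

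On manifolds, $(G_p)$ for $p\le 2$ requires no condition on $V$. See Sikora \cite{Si}, and the comparison with the case $V=0$ due to Dziuba\'nski \cite{Dz} and Ouhabaz \cite{Ou}; that case is now settled on every complete manifold \cite{CJLL}. For $p>2$, potentials that are small at infinity are studied in \cite{AO,De}, and nilpotent groups in \cite{Li}. The closest work to ours is that of Badr and Ben Ali \cite{BB}. Let $p_0$ be the supremum of the $p\ge2$ for which $\nabla(-\Delta)^{-1/2}$ is bounded on $L^p$. Assuming doubling $(D)$, the Poincar\'e inequality $(P_2)$ and $V\in RH_q$, they prove $(M_p)$ and $(V_p)$ in the Euclidean ranges, and $(G_p)$ for $p<\min(p_0,2(q+\epsilon))$. They replace $2q$ by a Sobolev exponent when $M$ also has polynomial volume growth.

All these conditions on $V$ are sufficient ones. We identify the exact thresholds for each $V\in A_\infty$, and we replace $(P_2)$ by the weaker heat kernel bound $(DUE)$ of Section 2. Write $V_B$ for the mean of $V$ on a ball $B$, and put
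$$
W_{\rho,r}(y)=\int_\rho^r V_{B(y,s)}\,s\,ds,\qquad 0\le\rho<r .
$$
Consider the following conditions, required for all $r>0$ and all balls $B$ of radius $r$:
\begin{align}
&\fint_B\Big(\frac{r^2V(y)}{W_{0,r}(y)}\Big)^qd\mu(y)\le C,\tag{$I_q$}\\
&\fint_B\Big(\frac{r\rho\, V_{B(y,\rho)}}{W_{\rho,r}(y)}\Big)^pd\mu(y)\le C\qquad\text{for all }0<\rho\le r/2.\tag{$J_p$}
\end{align}
Let $q(V)$ be the supremum of the $q\geq1$ satisfying $(I_q)$, and $p(V)$ that of the $p\ge1$ satisfying $(J_p)$. We begin with the maximal inequality.

\begin{thm}\label{thM}
Let $M$ satisfy $(D)$ and $(DUE)$, and let $V\in A_\infty$. Then $(M_p)$ holds uniformly if $1<p<q(V)$, and does not hold uniformly if $p>q(V)$.
\end{thm}

Our main result concerns the square root.

\begin{thm}\label{thR}
Let $M$ satisfy $(D)$ and $(DUE)$, and let $V\in A_\infty$.
\begin{itemize}
\item[1.] $(V_p)$ holds uniformly if $1<p<2q(V)$, and does not if $p>2q(V)$.
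\item[2.] $(S_p)$ holds uniformly if $1<p<p(V)$, and does not if $p>p(V)$.
\item[3.] $(G_p)$ holds uniformly if $1<p<\min(p_0,p(V))$, and does not if $p>\min(p_0,p(V))$.
\end{itemize}
\end{thm}

\begin{cor}\label{corRH}
Let $M$ satisfy $(DUE)$ and $(D)$ with exponent $\nu$, and let $V\in RH_q$, $1<q<\infty$. Put $q^*=\nu q/(\nu-q)$ if $q<\nu$, and $q^*=\infty$ otherwise. There is $\epsilon>0$ such that $q(V)\ge q+\epsilon$ and $p(V)\ge\max(2q,q^*)+\epsilon$. In particular $(G_p)$ holds for
$$1<p<\min\big(p_0,\ \max(2q,q^*)+\epsilon\big).$$
This is sharp for every $q$: on $\R^n$, for each $p>\max(2q,q^*)$ there is $V\in RH_q$ for which $(G_p)$ fails.
\end{cor}

We add a few comments.
\begin{itemize}
\item[1.] Corollary \ref{corRH} recovers Theorems 1.1 and 1.3 of \cite{BB} without $(P_2)$ and without polynomial growth. (The second point of their Theorem 1.3 is proved for a local dimension $d$ at most the dimension at infinity $D$, and then $\nu=D$.) It applies for instance to $\R^n\#\R^n$, $n\ge3$, where $(P_2)$ fails and $p_0=n$ \cite{CCH}.
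\item[2.] The true range can be much larger than the reverse H\"older range. For $V=|x|^{-\alpha}$ on $\R^n$ with $2<\alpha<n$, we find $q(V)=n/2$ and $p(V)=n$, whereas \cite{AB} gives $n/\alpha$ and $2n/\alpha$.
\item[3.] Uniformity is the natural requirement here. The classes $RH_q$ are invariant under $V\mapsto\lambda V$, whereas the range of $(G_p)$ for the single potential $\lambda|x|^{-2}$ depends on $\lambda$ \cite{HL}.
\item[4.] The theorems do not decide what happens when $p$ equals the critical exponent.
\end{itemize}

One would like to remove $(DUE)$ as well. This is impossible.

\begin{prop}\label{propC}
There are a complete manifold with $\mu(B(x,r))\approx r^4$ for all $x,r$, and a bounded $V\in RH_\infty$, such that $(M_p)$ fails for all $p>1$ and $(V_p)$ fails for all $p>2$.
\end{prop}

We do not know whether $(DUE)$ is needed for $(G_p)$ alone when $2<p<p_0$. On the other hand, all geometric hypotheses disappear if balls are replaced by the heat semigroup $P_t=e^{t\Delta}$, as was done for $A_p$ weights in \cite{PV}. For $1<q<\infty$ and $K\geq1$, write $V\in\mathcal H_q(K)$ if
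$$
\big(P_t(V^q)(x)\big)^{1/q}\le K\,P_tV(x)<\infty\qquad\text{for all }t>0,\ x\in M .
$$
Under $(D)$ and $(DUE)$, every $RH_q$ weight satisfies this for some $K$ (Lemma \ref{ballheat}).

\begin{thm}\label{thH}
Let $M$ be any complete manifold and $V\in\mathcal H_q(K)$. There is $\epsilon=\epsilon(q,K)>0$ such that $(M_p)$ holds for $1<p<q+\epsilon$, and $(V_p)$ and $(S_p)$ hold for $1<p<2(q+\epsilon)$. The constants depend only on $p,q,K$. In the latter range, $(G_p)$ holds whenever $\nabla(-\Delta)^{-1/2}$ is bounded on $L^p$.
\end{thm}

\begin{cor}\label{corP}
If $V\ge0$ is a polynomial of degree at most $m$ on $\R^n$, then $(M_p)$, $(V_p)$ and $(G_p)$ hold for all $1<p<\infty$, with constants depending only on $p$ and $m$.
\end{cor}
\begin{proof}
On polynomials of degree at most $m$, the $L^q$ and $L^1$ norms of any Gaussian measure are equivalent, with constants depending only on $q,m$ \cite[Ch.~5]{Ja}. So $V\in\mathcal H_q(K(q,m))$ for every $q$. The norm of $\nabla(-\Delta)^{-1/2}$ on $L^p(\R^n)$ is bounded independently of $n$ \cite{St83}.
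\end{proof}
Dimension-free bounds for $(G_p)$ were known for $p\le2$ \cite{Dz}, and for polynomials satisfying Fefferman's condition \cite{UZ}.

The proofs rest on:
\begin{itemize}
\item the Feynman--Kac formula, used for related operators in \cite{KW}, and a stopping argument;
\item the positivity of $I-(-\Delta)^{1/2}H^{-1/2}$, which we take from \cite{DZ,Dz};
\item decay of $e^{-tH}1$ in terms of $W$, and a Carleson packing estimate;
\item complex interpolation, as in \cite{AB,BB}.
\end{itemize}

Sections 2 and 3 fix the notation, and Section 4 contains the tools. The positive results are proved in Sections 5 to 7, and the negative halves of Theorems \ref{thM} and \ref{thR} in Section 8. Section 9 contains Corollary \ref{corRH} and the examples.

\section{Preliminaries}
We write $d$ for the distance, $\mu$ for the Riemannian measure, $f_E=\fint_Ef\,d\mu$, $L=-\Delta$, and $p_t$ for the kernel of $P_t$.

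\subsection{The doubling property and the heat kernel}
The hypotheses on $M$ are
\begin{align}
\mu(B(x,R))&\le C(R/r)^\nu\mu(B(x,r)),\qquad 0<r\le R,\tag{$D$}\\
p_t(x,x)&\le C/\mu(B(x,\sqrt t)),\qquad t>0,\tag{$DUE$}
\end{align}
for all $x\in M$. The second follows from $(D)$ and $(P_2)$. Together they imply $\mu(M)=\infty$, $P_t1=1$ and
\begin{equation}\label{gauss}
p_t(x,y)\le \frac{C}{\mu(B(x,\sqrt t))}e^{-cd(x,y)^2/t};
\end{equation}
see \cite{Gr,SC}. They also imply that $\nabla L^{-1/2}$ is bounded on $L^p$ for $1<p\le2$ \cite{CD}, hence for $1<p<p_0$. We assume $(D)$ and $(DUE)$ for the rest of this section.

Call $w\ge0$ \emph{$r$-tempered} if $w(y)\le C(1+d(x,y)/r)^Cw(x)$ for all $x,y$. This property passes to sums, products, real powers and smaller values of $r$. If $U\,d\mu$ is a doubling measure, then $U_{B(\cdot,s)}$ is $r$-tempered for $s\ge r$. Summing \eqref{gauss} over dyadic annuli gives
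\begin{equation}\label{temp}
P_{r^2}(Uw)\le C\,U_{B(\cdot,r)}\,w\qquad\text{for every $r$-tempered }w.
\end{equation}
For $a\ge1$, let $\M_af=(\M|f|^a)^{1/a}$, where $\M$ is the uncentered Hardy--Littlewood maximal operator. It is bounded on $L^p$ for $p>a$. The function
$$\M_{a,r}f(y)=\sup_{s\ge r}\big((|f|^a)_{B(y,s)}\big)^{1/a}\le\M_af(y)$$
is $r$-tempered, and $(P_{r^2}|f|^a)^{1/a}\le C\M_{a,r}f$ by \eqref{gauss}.

We also use the dyadic cubes of Christ \cite{Ch}. These form nested partitions $\mathcal D_k$, $k\in\mathbb Z$, of $M$ up to a null set. Each $Q\in\mathcal D_k$ satisfies $B(z_Q,c\ell_k)\subset Q\subset B(z_Q,\ell_k)$, where $(\ell_k)$ is an increasing geometric sequence. We put $\ell(Q)=\ell_k$.

\subsection{Reverse H\"older classes}
As in \cite{BB}, $V\in RH_q$ means that $V\,d\mu$ is doubling and $((V^q)_B)^{1/q}\le CV_B$ for all balls, with the usual change for $q=\infty$. We set $A_\infty=\bigcup_{q>1}RH_q$. We recall two facts from \cite{ST}. If $V\in RH_q$ with $q<\infty$, then $V\in RH_{q_1}$ for some $q_1>q$. Moreover, for some $\beta>0$ the measure $V^{-\beta}d\mu$ is doubling and $(V^{-\beta})_B\le C(V_B)^{-\beta}$.

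\begin{lem}\label{ballheat}
If $V\in RH_q$, $1<q<\infty$, then $P_{r^2}V\approx V_{B(\cdot,r)}$, and $V\in\mathcal H_q(K)$ for some $K$.
\end{lem}
\begin{proof}
The measure $V^qd\mu$ is doubling. Applying \eqref{temp} with $w=1$ to $V^q$ and $V^{-\beta}$, and using Jensen's inequality, we get
$$cV_{B(\cdot,r)}\le (P_{r^2}V^{-\beta})^{-1/\beta}\le P_{r^2}V\le (P_{r^2}V^q)^{1/q}\le CV_{B(\cdot,r)}.\qedhere$$
\end{proof}

In particular, for $V\in A_\infty$,
\begin{equation}\label{Wheat}
W_{\rho,r}\approx\int_{\rho^2}^{r^2}P_sV\,ds .
\end{equation}
Let $B$ have radius $r$. By Jensen's inequality, Fubini's theorem and $(D)$,
\begin{equation}\label{fub}
\fint_B(V_{B(y,s)})^q\,d\mu(y)\le C(V^q)_{2B},\qquad 0<s\le r,\ q\ge1 .
\end{equation}
This and the doubling of $V\,d\mu$ give, for $0\le\rho\le r/2$,
\begin{equation}\label{W1}
W_{\rho,r}\ge cr^2V_B\ \text{ on }B,\qquad \fint_BW_{\rho,r}\,d\mu\le Cr^2V_B,
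\end{equation}
\begin{equation}\label{W2}
W_{\rho,2r}\le CW_{\rho,r},\qquad \rho^2V_{B(\cdot,\rho)}\le CW_{\rho,r}\quad(\rho>0).
\end{equation}
The constants here and in Section 4 are unchanged when $V$ is replaced by $\lambda V$. So are the conditions $(I_q)$ and $(J_p)$. This is why all our positive results are uniform.

\section{The Schr\"odinger operator}
Here $M$ is arbitrary. The operator $H$ is defined by the form $\int(|\nabla u|^2+V|u|^2)d\mu$ on $\mathcal V=\{u\in W^{1,2}(M):V^{1/2}u\in L^2\}$. It is injective. We put $P_t^V=e^{-tH}$, $H_\tau=H+\tau$ and $L_\tau=L+\tau$.

The inequalities $(V_p)$, $(G_p)$ and $(S_p)$ are required for $u\in\mathcal V$. The inequality $(M_p)$ is required on the domain $\mathcal D_p(H)$ of the generator of $P_t^V$ in $L^p$. If $V\in L^p_{loc}$, this domain contains $C_0^\infty(M)$, as one sees by differentiating $\langle u,P_t^V\varphi\rangle$ for $\varphi\in L^1\cap L^\infty$.

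Let $X_t$ be the diffusion generated by $\Delta$. We construct it on the frame bundle from a Euclidean Brownian motion \cite{Hs}, whose filtration is denoted by $(\F_t)$. Functions vanish at the cemetery point. With $A_t=\int_0^tV(X_s)ds$, the Feynman--Kac formula \cite[\S6.1]{FOT} reads
$$P_t^Vf(x)=\E_x[e^{-A_t}f(X_t)].$$
We use it to define $P^V_tf$ at every point for Borel $f\ge0$. By H\"older's inequality,
\begin{equation}\label{hold}
P_t^Vf\le(P_t^V1)^{1/a'}(P_tf^a)^{1/a},\qquad a>1 .
\end{equation}
For a.e.\ $x$, $A_t$ is $\PP_x$-a.s.\ finite before explosion. Then $1-e^{-A_t}=\int_0^te^{-A_s}V(X_s)ds$ gives Duhamel's formula
\begin{equation}\label{duh}
\langle(P_t-P_t^V)f,g\rangle=\int_0^t\langle P^V_{t-b}f,VP_bg\rangle\,db,\qquad f,g\ge0.
\end{equation}

We need two general results on symmetric semigroups.
\begin{itemize}
\item (Stein \cite{St70}) If $P_t1=1$, then $P^*f=\sup_{t>0}P_t|f|$ satisfies $\|P^*f\|_p\le C_p\|f\|_p$ for $1<p<\infty$, with $C_p$ depending only on $p$.
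\item (Cowling \cite{Co}) Let $T$ be one of $H,H_\tau,L_\tau$, with $\tau>0$. If $m$ is bounded and holomorphic on $\{|\arg z|<\psi\}$ and $\psi>\pi|\frac1p-\frac12|$, then
\begin{equation}\label{cow}
\|m(T)\|_{p\to p}\le C(p,\psi)\sup|m| .
\end{equation}
\end{itemize}

\begin{lem}\label{red}
\begin{itemize}
\item[1.] If $\int_0^\infty\langle VP_s^Vf,g\rangle ds\le C_0\|f\|_p\|g\|_{p'}$ for all $f,g\ge0$, then $(M_p)$ holds with constant $2C_0+1$.
\item[2.] If $V^{1/2}H_\tau^{-1/2}$, resp.\ $L_\tau^{1/2}H_\tau^{-1/2}$, is bounded on $L^p$ uniformly in $\tau>0$, then $(V_p)$, resp.\ $(S_p)$, holds with the same bound.
\end{itemize}
\end{lem}
\begin{proof}
1. We have $\|VH_\tau^{-1}\|_{p\to p}\le C_0$, so $\|Vu\|_p\le C_0\|Hu+\tau u\|_p$. Let $\tau\to0$. The Laplace transform of \eqref{duh} is
\begin{equation}\label{res}
H_\tau^{-1}=L_\tau^{-1}(I-VH_\tau^{-1}),
\end{equation}
which shows that $u\in\mathcal D_p(L)$ and $Lu=Hu-Vu$.

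2. For $u\in\mathcal V$, the spectral theorem shows that $u_\tau=H_\tau^{-1/2}H^{1/2}u\to u$ in $\mathcal V$ as $\tau\to0$. Hence $V^{1/2}u_\tau\to V^{1/2}u$ and $L_\tau^{1/2}u_\tau\to L^{1/2}u$ in $L^2$. Apply Fatou's lemma.
\end{proof}

\section{Principal tools}
\subsection{Self-improvement of the classes $\mathcal H_q$}
The next lemma is a form of the equivalence between reverse H\"older and Muckenhoupt conditions for continuous martingales; see \cite{Ka}. We include the proof.

\begin{lem}\label{self}
Let $M$ be arbitrary and $V\in\mathcal H_q(K)$. There are $\epsilon,\eta,C>0$, depending only on $q$ and $K$, such that for all $t,\delta>0$ and $x\in M$,
$$P_t(V^{q+\epsilon})\le C(P_tV)^{q+\epsilon},\qquad \PP_x\big(V(X_t)\le\delta P_tV(x)\big)\le C\delta^\eta .$$
In particular $P_t1=1$.
\end{lem}
\begin{proof}
Put $Z=V(X_t)/P_tV(x)$ and $N_s=\E_x[Z|\F_s]$ for $0\le s\le t$, so that $N_0=1$ and $N_t=Z$. By the Markov property, $\E[Z^q|\F_s]\le K^qN_s^q$. Martingales of a Brownian filtration are continuous, so this also holds at stopping times.

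For $\xi\ge1$, let $\Omega$ be the event that $N$ reaches $\xi$. It contains $\{Z>\xi\}$. Stopping at the hitting time gives $\E[Z^q;\Omega]\le K^q\xi^q\PP(\Omega)$ and
$$\xi\PP(\Omega)=\E[Z;\Omega]\le\E[Z;Z>\xi/2]+\tfrac\xi2\PP(\Omega).$$
Thus $\E[Z^q;Z>\xi]\le2K^q\xi^{q-1}\E[Z;Z>\xi/2]$. For $0<\epsilon\le1$, multiply by $\epsilon\xi^{\epsilon-1}$ and integrate over $[1,n]$. The finite number $Y=\E[Z^q\min(Z,n)^\epsilon]$ then satisfies
$$Y-K^q\le\frac{2^{q+1}K^q\epsilon}{q-1}\,Y .$$
With $\epsilon=(q-1)/(2^{q+2}K^q)$ and $n\to\infty$, we obtain $\E Z^{q+\epsilon}\le2K^q$.

Next let $\tau_k$ be the first time at which $N=2^{-k}$, with $\tau_k=\infty$ if there is none. On $\{\tau_k\le t\}$, optional stopping and H\"older's inequality give
$$2^{-k}\le2^{-k-1}+\E[Z;\tau_{k+1}=\infty|\F_{\tau_k}]\le2^{-k-1}+K2^{-k}\,\PP(\tau_{k+1}=\infty|\F_{\tau_k})^{1/q'}.$$
Hence $\PP(Z\le2^{-k})\le\PP(\tau_k\le t)\le(1-(2K)^{-q'})^k$, which is the second estimate. Finally $Z=0$ after explosion, so explosion has probability zero.
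\end{proof}

\subsection{Decay of the Schr\"odinger semigroup}
\begin{lem}\label{surv}
Let $M$ be arbitrary and $V\in\mathcal H_q(K)$. For a.e.\ $x$, the number $\Lambda=\int_0^tP_sV(x)ds$ is finite for all $t>0$. When it is finite,
$$\PP_x(A_t\le\delta\Lambda)\le C\delta^\eta\quad(\delta>0),\qquad P_t^V1(x)\le C(1+\Lambda)^{-\eta},$$
with $C,\eta$ depending only on $q,K$.
\end{lem}
\begin{proof}
Fix $o\in M$ and a compact set $E$. We have $\ind_E\le C_Ep_1(o,\cdot)$. By the local parabolic Harnack inequality, $p_{s+1}(o,\cdot)\le C_tp_{t+2}(o,\cdot)$ for $0\le s\le t$. So $\int_EP_sV\,d\mu\le C_EC_tP_{t+2}V(o)$ for $s\le t$, which proves the first claim.

Put $v(s)=P_sV(x)$ and $Y=\int_0^tv(s)\ind_{\{V(X_s)\le2\delta v(s)\}}ds$. Lemma \ref{self} gives $\E Y\le C\delta^\eta\Lambda$. If $Y<\Lambda/2$, then $A_t\ge2\delta(\Lambda-Y)>\delta\Lambda$. Markov's inequality now gives the first estimate. The second follows from $\E e^{-A_t}=\int_0^\infty e^{-\xi}\PP(A_t\le\xi)d\xi$.
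\end{proof}

For $V\in RH_{n/2}(\R^n)$, decay in terms of Shen's critical radius is due to Kurata \cite{Ku}. For general $A_\infty$ weights, $W$ takes the place of that radius.

\begin{lem}\label{decay}
Assume $(D)$, $(DUE)$ and $V\in A_\infty$. For every $N>0$ we have $P^V_{r^2}1\le C_N(1+W_{0,r})^{-N}$ a.e. Consequently, for $a>1$ and $f\ge0$,
\begin{equation}\label{dec}
P^V_{r^2}f\le C_a(1+W_{0,r})^{-2}\M_{a,r}f\quad\text{a.e.}
\end{equation}
\end{lem}
\begin{proof}
By Lemmas \ref{ballheat} and \ref{surv} and \eqref{Wheat}, the estimate holds for $N=\eta$. Suppose it holds for some $N$. Given $y$ with $W=W_{0,r}(y)<\infty$, choose $\rho<r$ with $W_{0,\rho}(y)=W_{\rho,r}(y)=W/2$. The function $P^V_{r^2}1$ is bounded a.e.\ by the $\rho$-tempered function $C(1+W_{\rho,r})^{-N}$. By \eqref{hold} and \eqref{temp},
$$P^V_{2r^2}1(y)\le P^V_{\rho^2}P^V_{r^2}1(y)\le\big(P^V_{\rho^2}1(y)\big)^{1/2}\big(P_{\rho^2}[(P^V_{r^2}1)^2](y)\big)^{1/2}\le C(1+W)^{-3N/2}.$$
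By \eqref{W2}, the estimate holds with $3N/2$, and so with every $N$. Then \eqref{dec} follows from \eqref{hold}.
\end{proof}

\subsection{A Carleson estimate}
Put $\omega(t)=t/(1+t)^2$.

\begin{lem}\label{carl}
Assume $(D)$ and $V\in A_\infty$. Let $1\le a<p<p_1<\infty$ and $\kappa>0$. Let $w_r(y)\ge0$ be measurable in $(r,y)$, and suppose that for every ball $B$ of radius $r$,
$$\fint_Bw_r^{p_1}d\mu\le C_1,\qquad\fint_Bw_r\,d\mu\le C_1\kappa\,\omega(r^2V_B).$$
Then there are $\delta=\delta(p,p_1)>0$ and $C$, independent of $\kappa$, such that
$$\int_0^\infty\!\!\int_Mw_r\,\M_{a,r}f\,|g|\,d\mu\,\frac{dr}r\le C\kappa^\delta\|f\|_p\|g\|_{p'}.$$
\end{lem}
\begin{proof}
Fix $p_2\in(p,p_1)$ and define $\delta$ by $1/p_2=\delta+(1-\delta)/p_1$. Put $h=\M_af\cdot\M_{p_2'}g$, so that $\|h\|_1\le C\|f\|_p\|g\|_{p'}$. Put $\phi_Q=\ell(Q)^2V_Q$.

Let $\ell_k\le r<\ell_{k+1}$, $Q\in\mathcal D_k$ and $B=B(z_Q,r)$. Then $\mu(B)\approx\mu(Q)$ and $r^2V_B\approx\phi_Q$, and $\M_{a,r}f$ is comparable to a constant on $Q$. By H\"older's inequality, $(\fint_Bw_r^{p_2})^{1/p_2}\le C\kappa^\delta\omega(\phi_Q)^\delta$. So the integral in the statement is at most
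$$C\kappa^\delta\sum_Q\omega(\phi_Q)^\delta\mu(Q)\inf_Qh .$$
Let $\mathcal E_j$ be the family of cubes with $2^j\le\phi_Q<2^{j+1}$. For $Q_0\in\mathcal E_j$, summing over the descendants $Q$ of $Q_0$ one generation at a time gives
$$\sum_{Q\in\mathcal E_j,\,Q\subset Q_0}\mu(Q)\le2^{-j}\sum_{Q\subset Q_0}\ell(Q)^2\int_QV\,d\mu\le C2^{-j}\ell(Q_0)^2\int_{Q_0}V\,d\mu\le C\mu(Q_0).$$
Take a finite subfamily of $\mathcal E_j$. Apply this bound to its maximal cubes contained in $\{h>\xi\}$, and integrate in $\xi$. We obtain $\sum_{Q\in\mathcal E_j}\mu(Q)\inf_Qh\le C\|h\|_1$. Since $\sum_{j\in\mathbb Z}\omega(2^j)^\delta<\infty$, the lemma follows.
\end{proof}

\section{Maximal inequalities}
\begin{proof}[Proof of the positive half of Theorem \ref{thM}]
Let $1<a<p<p_1<q(V)$ and put $w_r=r^2V(1+W_{0,r})^{-2}$. By \eqref{dec}, for $f,g\ge0$,
$$\int_0^\infty\langle VP_s^Vf,g\rangle ds\le C\int_0^\infty\!\!\int_Mw_r\,\M_{a,r}f\,g\,d\mu\,\frac{dr}r .$$
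The hypotheses of Lemma \ref{carl} hold with $\kappa=1$, the first by $(I_{p_1})$ and the second by \eqref{W1}. Lemma \ref{red} concludes the proof.
\end{proof}

\begin{proof}[Proof of $(M_p)$ in Theorem \ref{thH}]
Let $q_1=q+\epsilon$ be as in Lemma \ref{self}, and let $1<p<q_1$. Put $\mathcal Nh=(P^*h^{q_1'})^{1/q_1'}$ for $h\ge0$. By Stein's theorem, $\mathcal N$ is bounded on $L^{p'}$ with a constant depending only on $p,q_1$. For $0\le g\in L^{p'}$, $o\in M$ and $n\ge1$, set
$$\Phi=\min(Vg,n)\ind_{B(o,n)},\qquad U=\int_0^\infty e^{-s/n}P_s^V\Phi\,ds\in L^{p'} .$$
H\"older's inequality and Lemma \ref{self} give $P^V_s\Phi\le P_s(Vg)\le C\,P_sV\cdot\mathcal Ng$.

Fix $\Lambda\geq1$, and a point $x$ at which $\int_0^tP_sV(x)ds<\infty$ for all $t$. If $\int_0^\infty P_sV(x)ds\le\Lambda$, then $U(x)\le C\Lambda\,\mathcal Ng(x)$. Otherwise choose $T=T(x)$ with $\int_0^TP_sV(x)ds=\Lambda$. By the semigroup property, \eqref{hold} and Lemma \ref{surv},
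$$U(x)\le\int_0^TP_s^V\Phi(x)ds+P_T^VU(x)\le C\Lambda\,\mathcal Ng(x)+C\Lambda^{-\eta/q_1}\mathcal NU(x).$$
So this bound holds a.e. Take $L^{p'}$ norms, and choose $\Lambda=\Lambda(p,q,K)$ so large that the last term is absorbed. This gives $\|U\|_{p'}\le C(p,q,K)\|g\|_{p'}$. Letting $n\to\infty$ and using the symmetry of $P_s^V$, we obtain the hypothesis of point 1 of Lemma \ref{red}.
\end{proof}

\section{Complex interpolation}
We follow \cite{AB,BB}, using \eqref{cow} so that no heat kernel bound is needed.

\begin{lem}\label{interp}
Let $M$ be arbitrary. If $(M_p)$ holds for $1<p<q$, then $(V_p)$ and $(S_p)$ hold for $1<p<2q$. The constants depend only on $p$, $q$ and the constants in the hypothesis.
\end{lem}
\begin{proof}
Write $\frac1p=\frac1{2p_1}+\frac1{2p_2}$ with $1<p_1<q$ and $1<p_2<\infty$. On the strip $0\le\operatorname{Re}z\le1$, consider the analytic families of bounded operators on $L^2$
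$$\min(V,n)^zH_\tau^{-z}\qquad\text{and}\qquad P_{1/n}L_\tau^zH_\tau^{-z},$$
where $0^z=0$. By \eqref{cow}, $H_\tau^{iy}$ and $L_\tau^{iy}$ have norm at most $C_se^{\pi|y|/2}$ on $L^s$ for $1<s<\infty$. By $(M_{p_1})$ and \eqref{res}, $VH_\tau^{-1}$ and $L_\tau H_\tau^{-1}$ are bounded on $L^{p_1}$ uniformly in $\tau$. So both families have norm at most $Ce^{\pi|y|}$ on $L^{p_2}$ for $z=iy$, and on $L^{p_1}$ for $z=1+iy$. Stein's interpolation theorem bounds them on $L^p$ at $z=1/2$, uniformly in $n$ and $\tau$. Let $n\to\infty$ and apply Lemma \ref{red}.
\end{proof}

If $\nabla L^{-1/2}$ is bounded on $L^p$, then $(S_p)$ implies $(G_p)$. This completes the proof of Theorem \ref{thH}. The lemma also gives the positive half of point 1 of Theorem \ref{thR}.

\section{Sufficiency in points 2 and 3 of Theorem \ref{thR}}
It is enough to prove $(S_p)$ for $1<p<p(V)$.

\subsection{A reduction}
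For $u\in\mathcal V$ and $\tau\ge0$, the spectral theorem gives
\begin{equation}\label{diff}
H_\tau^{1/2}u-L_\tau^{1/2}u=\frac1{2\sqrt\pi}\int_0^\infty e^{-\tau t}(P_t-P_t^V)u\,\frac{dt}{t^{3/2}},
\end{equation}
as an improper integral in $L^2$. Let $\tau>0$, let $f,g\ge0$ be in $L^2$, and take
$$u=H_\tau^{-1/2}f=\frac1{\sqrt\pi}\int_0^\infty e^{-\tau\sigma}P_\sigma^Vf\,\frac{d\sigma}{\sqrt\sigma}.$$
All integrands are non-negative, so \eqref{duh} gives
$$0\le\langle f-L_\tau^{1/2}H_\tau^{-1/2}f,g\rangle\le\frac1{2\pi}\int_0^\infty\!\!\int_0^\infty\!\!\int_0^t\langle P^V_{\sigma+t-b}f,VP_bg\rangle\,db\,\frac{dt}{t^{3/2}}\frac{d\sigma}{\sqrt\sigma}.$$
Replace $t$ by $s=\sigma+t-b$, and use
$$\int_0^s\sigma^{-1/2}(s+b-\sigma)^{-3/2}d\sigma=\frac{2}{s+b}\sqrt{\frac sb}.$$
With $b=\theta s$, we arrive at
\begin{equation}\label{rep}
0\le\langle f-L_\tau^{1/2}H_\tau^{-1/2}f,g\rangle\le\frac1\pi\int_0^\infty\frac{\Gamma_\theta(f,g)}{\sqrt\theta\,(1+\theta)}\,d\theta,
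\end{equation}
where $\Gamma_\theta(f,g)=\int_0^\infty\langle P_s^Vf,VP_{\theta s}g\rangle ds$.

\subsection{Estimate of $\Gamma_\theta$}
Fix $1<a<p<p_1<p(V)$. First let $\theta\le1/4$, and write $s=r^2$ and $\rho=\sqrt\theta\,r\le r/2$. By \eqref{dec}, $P^V_{r^2}f$ is bounded by the $\rho$-tempered function $C(1+W_{\rho,r})^{-2}\M_{a,r}f$. Hence \eqref{temp} gives
$$r^2P_{\rho^2}(VP^V_{r^2}f)\le C\theta^{-1/2}w_r\,\M_{a,r}f,\qquad w_r=\frac{r\rho\,V_{B(\cdot,\rho)}}{(1+W_{\rho,r})^2}.$$
On a ball $B$ of radius $r$, we have $\fint_Bw_r^{p_1}\le C$ by $(J_{p_1})$. By \eqref{fub} and \eqref{W1}, we also have $\fint_Bw_r\le C\sqrt\theta\,\omega(r^2V_B)$. The symmetry of $P_{\rho^2}$ and Lemma \ref{carl} with $\kappa=\sqrt\theta$ yield
$$\Gamma_\theta(f,g)\le C\theta^{(\delta-1)/2}\|f\|_p\|g\|_{p'},\qquad\theta\le1/4 .$$
If $\theta>1/4$, then $P_{\theta s}g\le P_{s/4}(P^*g)$. Therefore
$$\Gamma_\theta(f,g)\le\Gamma_{1/4}(f,P^*g)\le C\|f\|_p\|g\|_{p'}.$$
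The integral in \eqref{rep} thus converges. So $L_\tau^{1/2}H_\tau^{-1/2}$ is bounded on $L^p$ uniformly in $\tau$, and Lemma \ref{red} gives $(S_p)$.\qed

\section{Necessity}
In this section we assume $(D)$, $(DUE)$ and $V\in A_\infty$.

\subsection{Test functions}
\begin{lem}\label{test}
Let $B$ be a ball of radius $r$. If $(M_p)$ holds and $m=p$, or if $(V_p)$ holds and $m=p/2$, then
\begin{equation}\label{t1}
\fint_B(r^2V)^me^{-CW_{0,r}}d\mu\le C .
\end{equation}
If $(S_p)$ holds, then for $0<\rho\le r/2$,
\begin{equation}\label{t2}
\fint_B(r\rho\,V_{B(\cdot,\rho)})^pe^{-CW_{\rho,r}}d\mu\le C .
\end{equation}
The constants depend only on $M$, $p$, the $A_\infty$ constants of $V$ and the constant in the assumed inequality.
\end{lem}
\begin{proof}
By \eqref{gauss} and $P_t1=1$, there is $\kappa\ge2$ such that $\PP_y(X_s\in\kappa B)\ge4/5$ for all $y\in B$ and $s\le2r^2$. Let $u=P^V_{r^2}\ind_{\kappa B}$. By \eqref{cow},
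\begin{equation}\label{up}
\|H^\sigma u\|_p\le Cr^{-2\sigma}\mu(B)^{1/p},\qquad\sigma\in\{\tfrac12,1\}.
\end{equation}
Let $y\in B$ with $W_{0,r}(y)<\infty$. By \eqref{Wheat} and Markov's inequality, $A_{r^2}\le CW_{0,r}(y)$ with probability at least $4/5$. Hence $u(y)\ge\frac35e^{-CW_{0,r}(y)}$. Together with \eqref{up}, this gives \eqref{t1}.

Now let $\rho^2\le t\le2\rho^2$ and put $\phi=\rho^2V_{B(y,\rho)}$. By the Markov property,
$$(P_t-P_t^V)u(y)=\E_y\big[(1-e^{-A_t})\,e^{-(A_{t+r^2}-A_t)}\,\ind_{\kappa B}(X_{t+r^2})\big].$$
For suitable $c$ and $C$, each of the events
$$A_t\ge c\phi,\qquad A_{t+r^2}-A_t\le CW_{\rho,r}(y),\qquad X_{t+r^2}\in\kappa B$$
has probability at least $4/5$. For the first, use Lemma \ref{surv} and $\int_0^tP_sV(y)ds\ge c\phi$. For the second, use Markov's inequality and $\int_{\rho^2}^{2r^2}P_sV(y)ds\le CW_{\rho,r}(y)$.

Since $1-e^{-c\phi}\ge c\phi e^{-c\phi}$ and $\phi\le CW_{\rho,r}(y)$, we get
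$$(P_t-P_t^V)u(y)\ge c\phi\, e^{-CW_{\rho,r}(y)}.$$
In \eqref{diff} with $\tau=0$, the integrand is non-negative. Keeping only $t\in[\rho^2,2\rho^2]$, we obtain
$$H^{1/2}u-L^{1/2}u\ge c\rho\,V_{B(\cdot,\rho)}e^{-CW_{\rho,r}}\quad\text{a.e.\ on }B .$$
Now $(S_p)$ and \eqref{up} give \eqref{t2}.
\end{proof}

\subsection{End of the proofs of Theorems \ref{thM} and \ref{thR}}
Suppose that $(M_p)$, $(V_p)$ or $(S_p)$ holds uniformly. In the first two cases, put $F=r^2V$ and $W=W_{0,r}$, with $m$ as in Lemma \ref{test}. In the third, put $F=r\rho V_{B(\cdot,\rho)}$, $W=W_{\rho,r}$ and $m=p$. Lemma \ref{test}, applied to $\lambda V$, gives
$$\fint_B(\lambda F)^me^{-C\lambda W}d\mu\le C\qquad\text{for all }\lambda>0 .$$
Let $E_j=\{y\in B:2^j\le W(y)/(r^2V_B)<2^{j+1}\}$. By \eqref{W1}, the sets $E_j$ with $j\ge-j_0$ cover $B$ up to a null set, for a fixed $j_0$, and $\mu(E_j)\le C2^{-j}\mu(B)$. The choice $\lambda=2^{-j}/(r^2V_B)$ gives $\int_{E_j}(F/W)^md\mu\le C\mu(B)$. For $m_1<m$, H\"older's inequality yields
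$$\fint_B(F/W)^{m_1}d\mu\le C\sum_{j\ge-j_0}2^{-j(1-m_1/m)}\le C .$$
Thus $m\le q(V)$ in the first two cases, and $p\le p(V)$ in the third. This proves Theorem \ref{thM} and points 1 and 2 of Theorem \ref{thR}.

Finally, suppose that $(G_p)$ holds uniformly. We may assume $p>2$, because $p_0\ge2$, and $p(V)>2$ by Section 9.1. The operator $\nabla L^{-1/2}$ is an isometry on $L^2$ and is bounded on $L^{p'}$. By duality, $\|L^{1/2}u\|_p\le C\|\,|\nabla u|\,\|_p$. So $(S_p)$ holds uniformly, and $p\le p(V)$.

By $(G_p)$ and \eqref{cow}, we also have, for $f\in L^2\cap L^p$,
$$\|\,|\nabla(L+\lambda V+\tau)^{-1/2}f|\,\|_p\le C\|f\|_p\qquad(\lambda,\tau>0).$$
By the Feynman--Kac formula, $(L+\lambda V+\tau)^{-1/2}f\to L_\tau^{-1/2}f$ in $L^2$ as $\lambda\to0$. So the same bound holds for $\nabla L_\tau^{-1/2}f$, which tends to $\nabla L^{-1/2}f$ in $L^2$ as $\tau\to0$. Hence $p\le p_0$.\qed

\section{Examples}
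\subsection{Reverse H\"older potentials: proof of Corollary \ref{corRH}}
Let $V\in RH_q$. Then $(I_q)$ follows from \eqref{W1}. Let $B$ have radius $r$, let $y\in B$ and $0<\rho\le r/2$, and put $G(y)=V_{B(y,\rho)}/V_B$. By \eqref{fub} we have $\fint_BG^q\le C$. By H\"older's inequality and $(D)$ we have $G\le C(r/\rho)^{\nu/q}$. Moreover, \eqref{W1} and \eqref{W2} give
$$\frac{r\rho\,V_{B(y,\rho)}}{W_{\rho,r}(y)}\le C\min\Big(\frac r\rho,\ \frac\rho rG(y)\Big)\le CG(y)^{1/2}.$$
This proves $(J_{2q})$. For $p\ge q$, the second term of the minimum bounds the mean in $(J_p)$ by $C(\rho/r)^{p-\nu(p-q)/q}$. This is bounded when $\frac1p\ge\frac1q-\frac1\nu$. Applying all this with some $q_1>q$ gives the lower bounds for $q(V)$ and $p(V)$.

For the sharpness we vary the power weights of \cite[\S7]{Sh95}. We may assume $1<q<n$, since otherwise $q^*=\infty$. Let $1<\alpha<\min(2,n/q)$ and $\alpha q<k<n$. Let $E\subset\R^n$ be a compact Ahlfors regular set of dimension $n-k$, such as a product of Cantor sets. Put $d_E=\dist(\cdot,E)$ and $V=d_E^{-\alpha}$. Then
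$$|\{d_E<\rho\}\cap B(x,r)|\le C\rho^kr^{n-k}\quad(\rho\le r),\qquad|\{d_E<\rho\}|\ge c\rho^k\quad(\rho\le1).$$
It follows that $((V^q)_{B(x,r)})^{1/q}\approx V_{B(x,r)}\approx(r+d_E(x))^{-\alpha}$. So $V\in RH_q$ and $W_{\rho,r}\le Cr^{2-\alpha}$.

Suppose that $(G_p)$, and hence $(S_p)$, holds for this single potential. Apply \eqref{t2} to a fixed ball containing $\{d_E<1\}$. We get $\rho^{(1-\alpha)p+k}\le C$ as $\rho\to0$, that is, $p\le k/(\alpha-1)$. As $\alpha\uparrow\min(2,n/q)$ and $k\downarrow\alpha q$, this bound tends to $\max(2q,q^*)$.\qed

\subsection{Strongly singular powers}
Let $V=|x|^{-\alpha}$ on $\R^n$, with $2<\alpha<n$. Then $V_{B(y,s)}\approx(|y|+s)^{-\alpha}$, and for $\rho\le r/2$,
$$W_{\rho,r}(y)\approx\min(r,|y|+\rho)^2(|y|+\rho)^{-\alpha}.$$
The quotients in $(I_q)$ and $(J_p)$ are therefore comparable to
$$\max\Big(1,\frac r{|y|}\Big)^2\qquad\text{and}\qquad\frac\rho r\max\Big(1,\frac r{|y|+\rho}\Big)^2 .$$
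Their means are largest on balls centered at the origin. Integrating gives $q(V)=n/2$ and $p(V)=n$.

\subsection{Doubling alone: proof of Proposition \ref{propC}}
\emph{The manifold.} For $k\ge1$, let $\Delta_k=(4^k,4^k+1)$, and put
$$\gamma_0(y)=\min_{k\ge1}\big(\tfrac14e^{-k}+\dist(y,\partial\Delta_k)\big),\qquad y\in\R .$$
Rounding the corners of $\frac34\gamma_0$ gives a smooth $1$-Lipschitz function $\gamma$ with $\gamma_0/2\le\gamma\le\gamma_0$. Let $\Sigma=\R\times S^1$ with the complete metric $dy^2+\gamma(y)^2d\vartheta^2$, and let $M=\R^2\times\Sigma$.

Every interval of length $r$ contains a subinterval of length $cr$ on which $\gamma\ge cr$. Consider a ball of $\Sigma$ with center $(y,\vartheta)$ and radius $r$. If $r\le\gamma(y)/2$, it is comparable to a flat disc, and $\gamma\approx\gamma(y)$ on it. Otherwise $\gamma\le3r$ on it, and it contains a ball of radius $c'r$ of the previous kind on which $\gamma\ge cr$. In both cases its area is comparable to $r^2$, and it contains a ball of radius $c'r$ on which $\gamma\ge c(\gamma(y)+r)$. In particular, balls of $M$ have measure comparable to $r^4$.

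\emph{The potential.} Put $h=\max(1,\gamma)$ and
$$V(x,y,\vartheta)=\big(1+|x|^2/h(y)^2\big)^{-3}.$$
Let $B\subset M$ have center $(x_0,y_0,\vartheta_0)$ and radius $r$, and put $\ell=h(y_0)+r$. On $2B$ we have $h\le2\ell$ and $|x-x_0|\le2\ell$, so $V\le C(1+|x_0|/\ell)^{-6}$. On a ball of radius $c'r$ inside $B$ we have $h\ge c\ell$, so $V\ge c(1+|x_0|/\ell)^{-6}$ there. Thus $\sup_{2B}V\le CV_B$, and $V\in RH_\infty$.

\emph{Failure of the estimates.} Let $\lambda_k$ be the first Dirichlet eigenvalue of $\Delta_k\times S^1\subset\Sigma$. The test function
$$\min\big(1,\,k^{-1}\log(1+4e^k\dist(y,\partial\Delta_k))\big)$$
shows that $\lambda_k\le C/k$. Let $\varphi_k\ge0$ be the first eigenfunction, extended by zero. Then $-\Delta_\Sigma\varphi_k\le\lambda_k\varphi_k$ weakly. Put $R=\lambda_k^{-1/2}$, with $k$ large.

Let $\psi(x)=1+\log(1+|x|^2)$. On the support of $\varphi_k$ we have $h=1$, so there
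$$V\psi\le4(1+|x|^2)^{-2}=\Delta_{\R^2}\psi .$$
Let $\chi\in C_0^\infty(\R^2)$ satisfy $0\le\chi\le1$, with $\chi=1$ on the unit disc and $\chi=0$ for $|x|\ge2$. The function $v=\chi(x/R)\psi(x)\varphi_k$ satisfies, weakly,
$$(H+R^{-2})v\le F:=CR^{-2}\log R\;\ind_{\{|x|\le2R\}}\varphi_k .$$
Let $u=(H+R^{-2})^{-1}F$. Testing with $(v-u)_+$ shows that $v\le u$. For $\sigma\in\{\frac12,1\}$, we obtain from this and \eqref{cow}
$$\|V^\sigma u\|_p\ge c\|\varphi_k\|_{L^p(\Sigma)},\qquad\|H^\sigma u\|_p\le CR^{2-2\sigma}\|F\|_p\le CR^{\frac2p-2\sigma}\log R\,\|\varphi_k\|_{L^p(\Sigma)}.$$
Since $R\to\infty$ as $k\to\infty$, the inequality $\|V^\sigma u\|_p\le C\|H^\sigma u\|_p$ fails for every $p>1/\sigma$.\qed

\end{document}
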